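\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title[The regularized grazing-sliding bifurcation]{An elementary proof that the
regularized grazing-sliding bifurcation is a saddle-node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonet and Seara proved that the Sotomayor-Teixeira regularization turns the
grazing-sliding bifurcation of a repelling planar periodic orbit into a single
saddle-node bifurcation, and they located it asymptotically. We give a short proof
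of their theorem. Near the fold the orbits solve a scalar equation whose
regularizing term is convex. This yields one differential inequality, which gives
the exact number of periodic orbits and, in the limit, the concavity of the Riccati
map that determines the bifurcation value. Fenichel theory and matched expansions
are not needed.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Filippov systems; Sotomayor-Teixeira regularization;
grazing-sliding bifurcation; saddle-node bifurcation; Riccati equation

\section{Introduction}

Models with friction or switching lead to vector fields that jump across a surface,
known as Filippov systems; see \cite{BBCK}. A periodic orbit on one side of the
surface may move with a parameter until it touches the boundary of the sliding
region. This is the grazing-sliding bifurcation. In the plane, if the orbit is
repelling, it meets an attracting sliding cycle there and both disappear.

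The Sotomayor-Teixeira regularization \cite{ST} replaces the jump by an
interpolation in a strip of width $2\eps$, and one asks what becomes of the
bifurcation. Bonet and Seara showed in \cite{BS16} that two periodic orbits still
disappear. In \cite{BS21} they proved that this happens at a single saddle-node, and
computed its position. Their proof uses the continuation of a Fenichel manifold past
the fold and an estimate of the region it attracts, both from \cite{BS16}. It also
needs second order expansions of a singular exterior map, and a long study of the
variational equations of a Riccati equation.

The goal of this paper is to prove the same theorem without these ingredients. We
label each orbit of the upper field by the height $w$ of its lowest point. In this
coordinate the exterior map is regular, and the passage by the fold is a map $T$ with
\[
\frac{T''(w)}{T'(w)}\ \ge\ \frac23\,\frac{1-T'(w)}{\eps-w}-C ,\qquad w<\eps .
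\]
The inequality holds on an interval whose length does not shrink with $\eps$, so
there are no separate regimes to match. It forces every critical point of the
displacement function to be a nondegenerate minimum, and the bifurcation diagram
follows. The Riccati equation only serves to locate a bifurcation already known to
be unique, and the concavity of its transition map comes from the same inequality.

Several ideas are borrowed. The scaling, the Riccati equation and the plan of using
convexity come from \cite{BS16,BS21}. The map $T$ is a discontinuity mapping in the
sense of Nordmark \cite{N,BBCK}. The integral formulas for the derivatives of the
flow of a scalar equation, and their use to bound the number of periodic solutions,
are classical; see Lloyd \cite{L}.

In Section \ref{sec:ST} we state the results and deduce them from two propositions
on $T$. Section \ref{sec:proofs} contains the proofs of these propositions. The
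hysteretic regularization, also studied in \cite{BS21}, is not considered here.

The closest other work is by Kristiansen \cite{K20}, who obtained a locally unique
saddle-node for transition functions that reach their limits only at infinity; see
also \cite{K22}. That class excludes the Sotomayor-Teixeira functions. His proof
rests on two consecutive blow-ups, and describes the transition map separately in
three regions.

\section{The regularization of the grazing-sliding bifurcation}\label{sec:ST}

Let $Z_\mu$ be the planar Filippov system equal to $X^+_\mu$ for $y>0$ and to
$X^-_\mu$ for $y<0$. The fields $X^\pm_\mu=(X_1^\pm,X_2^\pm)$ extend across $y=0$
and are $\mathcal C^2$ in $(x,y,\mu)$. We assume:
\begin{itemize}
\item For $\mu=0$ the origin is a visible fold: there $X_1^+>0$, $X_2^+=0$,
$\partial_xX_2^+>0$ and $X_2^->0$.
\item $X_0^+$ has a periodic orbit $\Gamma_0$ through the origin, otherwise
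contained in $y>0$, with multiplier $\la>1$.
\item The height $m(\mu)$ of the lowest point of its continuation $\Gamma_\mu$
satisfies $m'(0)>0$.
\end{itemize}
The regularization is
\begin{equation}\label{eq:Z}
Z_{\mu,\eps}=(1-\psi)X_\mu^++\psi X_\mu^-,\qquad
\psi=\tfrac12\bigl(1-\varphi(y/\eps)\bigr).
\end{equation}
As in \cite{BS21}, $\varphi$ is a nondecreasing $\mathcal C^1$ function, equal to
$-1$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, smooth on $[-1,1]$, and with left
derivative $\varphi''(1)<0$.

We rescale $x$ so that $\partial_xX_2^+=2X_1^+$ at the origin for $\mu=0$, and we
take $m$ as the parameter, so that $m(\mu)=\mu$. We put
\[
k=-\frac{\varphi''(1)}{4}\,\frac{X_2^-}{X_1^+}\Big|_{x=y=\mu=0}>0 .
\]
The normalized family of \cite{BS21}, in which $X_\mu^+(x,y)=X_0^+(x,y-\mu)$ and
$X^-_\mu=(0,1)$, is a particular case, with $k=-\varphi''(1)/4$.

\subsection{Previous results}

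We recall the objects in terms of which \cite{BS16,BS21} state their results. None
of those results will be used.

Let $(x_\mu,\eps)$ be the point near the origin where $X_\mu^+$ is tangent to
$y=\eps$, and let $L>0$ be a small constant. The orbit of $Z_{\mu,\eps}$ that enters
the strip at $(x,\eps)$, with $-L\le x\le x_\mu$, leaves it at
$(\QQ_{\mu,\eps}(x),\eps)$. The map $\pi^e_{\mu,\eps}$ follows $X_\mu^+$ from the
exit point, once along $\Gamma_0$, back to $y=\eps$. We write
\[
\PP=\pi^e_{\mu,\eps}\circ\QQ_{\mu,\eps}.
\]
The domain of $\PP$ consists of the $x\in[-L,x_\mu]$ for which this return takes
place.

It was found in \cite{BS16} that the passage through the strip is governed by
\begin{equation}\label{eq:ric}
\frac{du}{d\eta}=2\eta+ku^2 .
\end{equation}
For $\eta<0$, let $Q_0(\eta)$ be the next zero of the solution that vanishes at
$\eta$. The Airy equation $\Ai''(t)=t\Ai(t)$ gives the particular solution
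\[
u_F(\eta)=-\frac1k\,\frac{d}{d\eta}\log\Ai\bigl(-(2k)^{1/3}\eta\bigr),
\]
asymptotic to $-\sqrt{-2\eta/k}$ as $\eta\to-\infty$. If $a_1'=-1.018\ldots$ is the
largest zero of $\Ai'$, then $\Ai>0$ on $[a_1',\infty)$ and $\Ai'<0$ on
$(a_1',\infty)$ \cite[Ch.~9]{NIST}. Hence $u_F$ is negative up to its zero
\[
\eta_F=|a_1'|\,(2k)^{-1/3}.
\]
In \cite{BS21}, $Q_0$, $\eta_F$ and $\la$ are written $\tilde{\QQ}_0$, $\eta_0(0)$
and $\pi'(0)$.

\subsection{The saddle-node bifurcation}

By periodic orbits near $\Gamma_0$ we mean fixed points of the Poincar\'e map on a
small segment transverse to $\Gamma_0$, whose size does not depend on $\eps$.

\begin{theorem}\label{thm:sn}
There is $\mu_0>0$ with the following property. For each $\eps\in(0,\mu_0]$ there is
$\mu^*\in(0,\eps)$ such that, for $|\mu|\le\mu_0$, the field $Z_{\mu,\eps}$ has near
$\Gamma_0$:
\begin{itemize}
\item no periodic orbit if $\mu<\mu^*$;
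\item exactly one if $\mu=\mu^*$, and it undergoes a nondegenerate saddle-node
bifurcation;
\item exactly two if $\mu>\mu^*$, both hyperbolic, one attracting and one repelling.
\end{itemize}
\end{theorem}

The detailed version is the main theorem of Bonet and Seara
\cite[Theorem 2.10]{BS21}, here with explicit constants.

\begin{theorem}\label{thm:main}
The equation $\la Q_0(\eta)Q_0'(\eta)=\eta$ has a unique solution $\eta_0^*<0$, and
\[
\de_0^*=\frac{\la Q_0(\eta_0^*)^2-(\eta_0^*)^2}{\la-1}
\]
lies in $(0,\eta_F^2)$. Fix any $K_1>0$ and $0<K_2<\sqrt{\de_0^*}$. Put
$M=\sqrt\la\,\eta_F$, $\overline M=K_2/2$ and
\[
\mu_1=\eps-\eta_F^2\eps^{4/3}-K_1\eps^{5/3},\qquad
\mu_2=\eps-K_2^2\eps^{4/3},\qquad
\JJ=[-M\eps^{2/3},-\overline M\eps^{2/3}].
\]
Let $\eps$ be small enough and $-\mu_0\le\mu\le\eps$. Then the domain of $\PP$ is an
interval, in whose interior $\PP$ is as smooth as the fields $X^\pm_\mu$, and:
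\begin{enumerate}
\item $\PP$ has no fixed point if $\mu\le\mu_1$, and exactly two if $\mu\ge\mu_2$.
\item If $\mu_1<\mu<\mu_2$, all fixed points of $\PP$ lie in the interior of $\JJ$,
and $\PP''>0$ at every point of $\JJ$ interior to the domain of $\PP$.
\item The only bifurcation of fixed points is a saddle-node. Its parameter value
and fixed point are
\[
\mu^*=\eps-\de_0^*\eps^{4/3}+\OO(\eps^{5/3}),\qquad
x^*=\eta_0^*\eps^{2/3}+\OO(\eps).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In the original parameter the bifurcation is at $-\Delta\eps+\OO(\eps^{4/3})$, where
$\Delta=-1/m'(0)$. This is \cite[Theorem 2.4]{BS21}. The restriction $\mu\le\eps$ is
a standing assumption there too: for $\mu>\eps$ the repelling orbit is $\Gamma_\mu$,
which misses the line $y=\eps$. The reference to the domain in (2) is tacit in
\cite{BS21}, and Remark \ref{rem:domain} shows that it is necessary.
\end{remark}

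\subsection{The exterior map $\pi_\mu$}

Near the origin the orbits of $X_\mu^+$ are graphs of solutions of
\[
\frac{dy}{dx}=g(x,y,\mu),\qquad g=\frac{X_2^+}{X_1^+}=2x+\OO(x^2+|y|+|\mu|).
\]
They are strictly convex, because $g_x+gg_y>0$. Their lowest points form the curve
$g=0$, which is a graph over the $y$ axis and is transverse to the flow. Let
$H(x,y,\mu)$ be the height of the lowest point of the local orbit through $(x,y)$.
This is a $\mathcal C^2$ first integral, and
\begin{equation}\label{eq:H}
H_x=-gH_y,\quad H\le y;\qquad\quad
H=y,\quad H_y=1,\quad H_\mu=0\quad\text{on } g=0 .
\end{equation}

Let $\pi_\mu$ be the Poincar\'e map of $X_\mu^+$ on the curve $g=0$, in the
coordinate $w=y$. It is $\mathcal C^2$ in $(w,\mu)$ and independent of $\eps$. Since
$\pi_\mu(\mu)=\mu$, at $w=\mu=0$ we have $\pi_\mu'=\la$ and
$\partial_\mu\pi_\mu=1-\la$.

We now take positive constants $r$, $\rho$, $\mu_0$, in this order, each small enough
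given the preceding ones. From now on $|w|\le\rho$, $|\mu|\le\mu_0$ and
$0<\eps\le\mu_0$. By continuity, each level curve $H=w$ crosses the square
$[-r,r]^2$ from $x=-r$, where $g<0$, to $x=r$, where $g>0$, and has both ends in
$y>\rho$. From its right end the orbit of $X^+_\mu$ follows $\Gamma_0$ within
$y>\rho$, where $Z_{\mu,\eps}=X_\mu^+$, and comes back to $x=-r$ with
$H=\pi_\mu(w)$. Moreover, with $\la_1=(1+\la)/2>1$,
\begin{equation}\label{eq:pi}
\la_1\le\pi_\mu'\le2\la,\qquad \partial_\mu\pi_\mu\le1-\la_1 .
\end{equation}

\subsection{The inner map $T$}

Follow the orbit of $Z_{\mu,\eps}$ that starts on $x=-r$ with $H=w$, and let $T(w)$
be the value of $H$ when it reaches $x=r$.

\begin{proposition}\label{prop:T}
The map $T$ is defined on $[-\rho,\rho]$. It is $\mathcal C^1$ in $(w,\mu)$ and
$\mathcal C^2$ in $w$, with $T'>0$. The orbit goes below $y=\eps$ if and only if
$w<\eps$, and then it crosses this line exactly twice, transversally. There is a
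constant $C$, independent of $r,\rho,\mu,\eps$, such that
\begin{gather}
T(w)>0,\qquad w\le T(w)\le\max(w,\eps),\qquad |\partial_\mu T|\le Cr,\label{eq:T}\\
\frac{T''(w)}{T'(w)}\ge\frac23\,\frac{1-T'(w)}{\eps-w}-C
\qquad\text{for } w<\eps.\label{eq:key}
\end{gather}
\end{proposition}

This is all that Theorem \ref{thm:sn} requires. For Theorem \ref{thm:main} we scale
by $x=\eps^{2/3}\eta$ and $w=\eps-\eps^{4/3}s$, and define
\[
\sigma(\eta)=\frac{\eps-H(\eps^{2/3}\eta,\eps,\mu)}{\eps^{4/3}},\qquad
S(s)=\frac{\eps-T(\eps-\eps^{4/3}s)}{\eps^{4/3}},\qquad
S_0(s)=Q_0(-\sqrt s)^2 .
\]

\begin{proposition}\label{prop:S}
The map $Q_0$ is defined, smooth and positive on $(-\infty,0)$, and:
\begin{enumerate}
\item[(a)] Uniformly for $0\le\mu\le\eps$, we have
$\sigma=\eta^2+\OO(\eps^{1/3})$ and $S=S_0+\OO(\eps^{1/3})$ in the $\mathcal C^2$
norm, on compact subsets of $\mathbb R$ and of $(0,\infty)$ respectively.
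\item[(b)] $S_0(s)<\min(s,\eta_F^2)$, $S_0''<0$, and $S_0'$ decreases from $1$ to
$0$. Also $Q_0'<0$ and $Q_0''<0$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem \ref{thm:sn}}

In the coordinate $H$, the Poincar\'e map of $Z_{\mu,\eps}$ on $x=-r$ is
$P=\pi_\mu\circ T$. We count the zeros of $D(w)=P(w)-w$ in $[-\rho,\rho]$.

Suppose that $D'(w)=0$. Then $T'=1/\pi_\mu'\le1/\la_1<1$. By \eqref{eq:T}, $T$ is the
identity on $[\eps,\rho]$, so $w<\eps$. Since $\rho$ is small, \eqref{eq:key} gives
\[
D''(w)=\frac{T''}{T'}+\pi_\mu''\,(T')^2
\ge\frac{1-1/\la_1}{3\rho}-C-\max|\pi_\mu''|>0 .
\]
Thus every critical point is a nondegenerate minimum, and there is at most one.
There is one, because $D(\eps)=\pi_\mu(\eps)-\eps=\OO(\mu_0)$ is smaller than both
\[
D(-\rho)>\rho+\pi_\mu(0)=\rho+\OO(\mu_0)\qquad\text{and}\qquad
D(\rho)\ge(\la_1-1)(\rho-\mu).
\]
So $D$ is positive at both ends, with $D'<0$ before its minimum and $D'>0$ after it.
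It has no zero, one double zero or two simple zeros according as the minimum value
$d(\mu)$ is positive, zero or negative.

By \eqref{eq:pi} and \eqref{eq:T}, $\partial_\mu D\le1-\la_1+2\la Cr<0$. Hence the
continuous function $d$ is strictly decreasing. For $\mu=0$, the inequality $T(w)>0$
gives $\pi_0(T(w))>T(w)\ge w$, so $d(0)>0$. For $\mu=\eps$ we have $D(\eps)=0$ and
$D'(\eps)>0$, so $d(\eps)<0$. Therefore $d$ has a unique zero $\mu^*$, and
$0<\mu^*<\eps$.

At the double zero, $D''>0$ and $\partial_\mu D<0$, which are the nondegeneracy
conditions of a saddle-node. For $\mu>\mu^*$ we have $0<P'<1$ at the first zero and
$P'>1$ at the second. \qed

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection*{Change of section}
Fix $L$ by $H(-L,0,0)=-\rho/2$, and let $h(x)=H(x,\eps,\mu)$. By \eqref{eq:H},
$h'>0$ for $x<x_\mu$ and $h(x_\mu)=\eps$. The definitions give
$h\circ\QQ_{\mu,\eps}=T\circ h$ and $h\circ\pi^e_{\mu,\eps}=\pi_\mu\circ h$, so
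\[
h\circ\PP=P\circ h .
\]
The domain of $\PP$ is the interval where the increasing function $P\circ h$ is at
most $\eps$. In its interior all crossings of $y=\eps$ are transverse, so $\PP$ is as
smooth as the fields.

For $\mu\le\eps$, every fixed point of $P$ satisfies $\pi_\mu(0)<w\le\eps$, because
$T>0$ and $P(w)=\pi_\mu(w)>w$ for $w>\eps$. It therefore lies in $h([-L,x_\mu])$.
Thus $h$ matches the fixed points of $\PP$ with those of $P$, and Theorem
\ref{thm:sn} describes both.

\subsubsection*{The bifurcation value}
Write $\mu=\eps-\eps^{4/3}\de$, with $0\le\de\le\eta_F^2+1$, and let $R$ be the map
$P$ in the variable $s$. On $[0,\eps]$ we have $\pi_\mu'=\la+\OO(\eps)$ and
$\pi_\mu''=\OO(1)$, and $\pi_\mu(\mu)=\mu$. So Proposition \ref{prop:S}(a) gives
\begin{equation}\label{eq:R}
R=R_0+\OO(\eps^{1/3}),\qquad R_0(s)=\la S_0(s)-(\la-1)\de ,
\end{equation}
in $\mathcal C^2$ on compact subsets of $(0,\infty)$.

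By Proposition \ref{prop:S}(b), the equation $\la S_0'(s)=1$ has a unique root
$s^*$, and it is simple. Since $Q_0Q_0'=\eta S_0'(\eta^2)$, the equation in the
theorem has the unique solution $\eta_0^*=-\sqrt{s^*}$. The function $\la S_0(s)-s$
increases on $(0,s^*]$ from $0$ to $(\la-1)\de_0^*$. Together with
$S_0(s^*)<\min(s^*,\eta_F^2)$, this gives
\begin{equation}\label{eq:order}
0<\de_0^*<S_0(s^*)<\eta_F^2,\qquad
\overline M^2<S_0(s^*)<s^*<\la S_0(s^*)<M^2 .
\end{equation}

By \eqref{eq:R}, $R(s)-s$ has a critical point at $s^*+\OO(\eps^{1/3})$. But
$R(s)-s=-\eps^{-4/3}D(w)$ has only one critical point, its maximum. Hence
\[
-\eps^{-4/3}d(\mu)=(\la-1)(\de_0^*-\de)+\OO(\eps^{1/3}).
\]
So $d$ changes sign at $\de=\de_0^*+\OO(\eps^{1/3})$. The double fixed point
satisfies $\sigma(\eta)=s^*+\OO(\eps^{1/3})$, that is,
$\eta=\eta_0^*+\OO(\eps^{1/3})$. This proves (3). As $K_2^2<\de_0^*<\eta_F^2$, we get
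$\mu_1<\mu^*<\mu_2$, which proves (1).

\subsubsection*{The interval $\JJ$}
Let $\mu_1<\mu<\mu_2$, so that $\de>K_2^2$. Then
\[
R_0(\overline M^2)-\overline M^2<-\tfrac34(\la-1)K_2^2,\qquad
R_0(M^2)-M^2<-(\la-1)K_2^2 .
\]
For small $\eps$, therefore, $R(s)-s$ is negative at $\sigma(-\overline M)$ and at
$\sigma(-M)$. By \eqref{eq:order} these points lie on opposite sides of its maximum.
It is monotone on each side, so all its zeros lie strictly between them.

Finally, let $p(\eta)=\eps^{-2/3}\PP(\eps^{2/3}\eta)$, with
$\eta\in[-M,-\overline M]$ interior to the domain. Then $\sigma(p)=\Phi$, where
\[
\Phi=R\circ\sigma=\la Q_0^2-(\la-1)\de+\OO(\eps^{1/3})\quad\text{in }\mathcal C^2 .
\]
Here $\Phi>0$ and $\sigma'(p)<0$, and $p$ is bounded because $\Phi$ is. Thus
$\sigma''(p)=2+\OO(\eps^{1/3})$ and $\sigma'(p)^2=4\Phi+\OO(\eps^{1/3})$.
Differentiating $\sigma(p)=\Phi$ twice, we obtain
\begin{align*}
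-\sigma'(p)^3p''&=\sigma''(p)(\Phi')^2-\sigma'(p)^2\Phi''\\
&=8\la\bigl[(\la-1)\de\,(Q_0')^2-\Phi\,Q_0Q_0''\bigr]+\OO(\eps^{1/3}).
\end{align*}
Since $Q_0''<0$, the bracket is at least $(\la-1)K_2^2(Q_0')^2$, which has a positive
minimum on $[-M,-\overline M]$. Hence $p''>0$ for small $\eps$, and (2) is proved.
\qed

\section{Proofs}\label{sec:proofs}

\subsection{The inner map: proof of Proposition \ref{prop:T}}

All constants in this proof are independent of $r,\rho,\mu,\eps$. Put
$z=\max(1-y/\eps,0)$. Since $\varphi'(1)=0$, the weight in \eqref{eq:Z} is
$\psi=z^2q(z)$, with $q$ smooth near $0$ and $q(0)=-\varphi''(1)/4$. In the part of
the square $[-r,r]^2$ where $z\le r^{1/3}$, the first component of $Z_{\mu,\eps}$ is
positive, and the orbits solve
\begin{equation}\label{eq:ode}
\frac{dy}{dx}=g+F,\qquad F=z^2A,\qquad
A=q(z)\,\frac{X_1^+X_2^--X_2^+X_1^-}{X_1^+\bigl((1-\psi)X_1^++\psi X_1^-\bigr)} .
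\end{equation}
As a function of $(x,y,\mu,z)$, $A$ is $\mathcal C^2$, independent of $\eps$, and
equal to $k+\OO(r^{1/3})$. As a function of $(x,y,\mu)$, $F$ is $\mathcal C^1$ and
vanishes for $y\ge\eps$. For $y<\eps$,
\begin{equation}\label{eq:F}
F_y=-\frac{\eps-y}{\eps^2}\bigl(2k+\OO(r^{1/3})\bigr)<0,\qquad
F_{yy}=\frac1{\eps^2}\bigl(2k+\OO(r^{1/3})\bigr)>0 .
\end{equation}

\subsubsection*{The orbits}
On the line $z=r^{1/3}$ we have $g+F\ge\frac k2r^{2/3}-\OO(r)>0$, so our orbit stays
above this line. Along the orbit, $dH/dx=H_yF\ge0$. This derivative vanishes when
$H\ge\eps$, because $y\ge H$. Hence
\begin{equation}\label{eq:trap}
w\le H\le\max(w,\eps),\qquad y\ge w .
\end{equation}
The orbit is thus confined between two level curves of $H$, and it reaches $x=r$.
On its way it crosses $g=0$, where $H=y>0$. This proves the bounds for $T$ in
\eqref{eq:T}.

If $w\ge\eps$, the orbit is the level curve $H=w$ and stays in $y\ge\eps$. If
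$w<\eps$, it follows that curve into the strip. It cannot pass through
$(x_\mu,\eps)$, which lies on the orbit $w=\eps$. On $y=\eps$ the slope is negative
for $x<x_\mu$ and positive for $x>x_\mu$. So there are exactly two crossings, both
transverse.

\subsubsection*{First derivatives}
The solution $y(x;w,\mu)$ is $\mathcal C^1$. Its derivative $v=\partial_\mu y$
satisfies
\[
v'=(g_y+F_y)v+g_\mu+F_\mu,\qquad v(-r)=-H_\mu/H_y=\OO(r).
\]
Since $F_y\le0$ and $g_y,g_\mu,F_\mu$ are bounded, $v=\OO(r)$ on $[-r,r]$. Hence
$\partial_\mu T=(H_\mu+H_yv)|_{x=r}=\OO(r)$.

Likewise $\partial_wy=\beta(x)e(x)$, where, integrating along the orbit,
\[
\beta(x)=\frac{\exp\int_{-r}^xg_y}{H_y|_{x=-r}}=1+\OO(r),\qquad
e(x)=\exp\int_{-r}^xF_y\in(0,1].
\]
Therefore
\begin{equation}\label{eq:BE}
T'=BE>0,\qquad B(w)=\beta(r)\,H_y|_{x=r}=1+\OO(r),\qquad E(w)=e(r).
\end{equation}
As $g$ and $H$ are $\mathcal C^2$ and $\partial_wy$ is bounded, $B$ is $\mathcal C^1$
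with $B'=\OO(1)$. At $w=\eps$ we have $T'=E=1$, so $B(\eps)=1$. It follows that
\begin{equation}\label{eq:E}
E=T'+\OO(|\eps-w|).
\end{equation}

\subsubsection*{The second derivative}
For fixed $\eps$, the function $F_y$ is Lipschitz, and it is $\mathcal C^1$ off the
line $y=\eps$. Each orbit meets this line at most twice. By dominated convergence we
may differentiate $\log E=\int F_y\,dx$ under the integral sign, and the derivative
is continuous. So $T$ is $\mathcal C^2$.

Let $w<\eps$. In the strip, $0<\eps-y\le\eps-w$ by \eqref{eq:trap}. For small $r$,
\eqref{eq:F} then gives $(\eps-w)\beta F_{yy}\ge-\frac23F_y$. Since $e'=F_ye$,
\[
\frac{E'}{E}=\int_{-r}^rF_{yy}\,\beta e\,dx
\ \ge\ -\frac{2}{3(\eps-w)}\int_{-r}^re'\,dx=\frac23\,\frac{1-E}{\eps-w}.
\]
Now \eqref{eq:key} follows from $T''/T'=E'/E+B'/B$ and \eqref{eq:E}. \qed

\subsection{The Riccati limit: proof of Proposition \ref{prop:S}}

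Let $u$ solve \eqref{eq:ric} with $u(-\sqrt s)=0$. It becomes negative and stays
above $u_F$, so it has a next zero $Q_0<\eta_F$. This zero is positive: solutions
cross $u=0$ downwards for $\eta<0$, and the solution through the origin has a strict
minimum there. Both crossings are thus transverse, and $Q_0$ is smooth. Between them
$u-\eta^2$ increases strictly, from $-s$ to $-S_0(s)$. Hence
\begin{equation}\label{eq:u}
S_0(s)<\min(s,\eta_F^2),\qquad -s<u<0\quad\text{on }(-\sqrt s,Q_0).
\end{equation}

\subsubsection*{Proof of (a)}
By \eqref{eq:H}, $\sigma''=(gH_y)_x=2+\OO(\eps^{2/3})$ on compact sets. Also
$\sigma=\sigma'=0$ at $\eta=\eps^{-2/3}x_\mu=\OO(\eps^{1/3})$. Integrating twice
gives the claim for $\sigma$.

With $x=\eps^{2/3}\eta$ and $y=\eps+\eps^{4/3}u$, equation \eqref{eq:ode} in the
strip reads
\begin{equation}\label{eq:scaled}
\frac{du}{d\eta}=\eps^{-2/3}g(x,y,\mu)+u^2A(x,y,\mu,-\eps^{1/3}u).
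\end{equation}
Extend $q$ smoothly to small $z<0$, so that this makes sense for both signs of $u$.
On compact sets the two terms are $2\eta$ and $ku^2$, up to $\OO(\eps^{1/3})$ in
$\mathcal C^2$. This is a regular perturbation of \eqref{eq:ric}, and the crossings
of $u=0$ are transverse. So $Q(\eta)=\eps^{-2/3}\QQ_{\mu,\eps}(\eps^{2/3}\eta)$
equals $Q_0+\OO(\eps^{1/3})$ in $\mathcal C^2$ on compact subsets of $\eta<0$. There
$\sigma'$ is bounded away from zero, and the identity $S\circ\sigma=\sigma\circ Q$
gives the claim for $S$.

\subsubsection*{Proof of (b)}
We have $T'=S'$ and $(\eps-w)T''=-sS''$. Fix $s$ and let $\eps\to0$ in \eqref{eq:BE}
and \eqref{eq:key}. Since $B\to1$, and $F_y\,dx=(2ku+\OO(\eps^{1/3}))\,d\eta$ in the
strip by \eqref{eq:scaled}, we obtain
\begin{equation}\label{eq:limit}
S_0'=\exp\int_{-\sqrt s}^{Q_0}2ku\,d\eta,\qquad
sS_0''\le-\tfrac23\,S_0'(1-S_0').
\end{equation}
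By \eqref{eq:u}, $\exp(-4ks^{3/2})<S_0'<1$. Hence $S_0''<0$, and $S_0'\to1$ as
$s\to0$. As $S_0$ is bounded, $S_0'\to0$ as $s\to\infty$.

Finally, with $s=\eta^2$, we have $Q_0Q_0'=\eta S_0'$ and $0<Q_0<|\eta|$, so
$Q_0'<-S_0'<0$. Differentiating again and using \eqref{eq:limit},
\[
Q_0Q_0''=S_0'+2sS_0''-(Q_0')^2\le S_0'(1-S_0')+2sS_0''\le-\tfrac13S_0'(1-S_0')<0 .
\]
This completes the proof. \qed

\begin{remark}\label{rem:domain}
For some $\la$, no interval containing $x^*$ lies in the domain of $\PP$ for all
$\mu\in(\mu_1,\mu_2)$. Indeed, suppose that $\eta_F^2-S_0\le\eta_F^2S_0'$ for all
$s$. Then $\eta_F^2-S_0(s)$ decays exponentially, and so does the smaller quantity
$S_0'(s+1)$. This is impossible, since $u>u_F$ and \eqref{eq:limit} give
$\log S_0'(s)=\OO(s^{3/4})$ as $s\to\infty$. Take $s$ where the inequality fails, and
$\la=1/S_0'(s)$, so that $s^*=s$. For $\de=\eta_F^2$ we get $R_0(s^*)<0$, and the
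orbit through $(x^*,\eps)$ passes above the strip after one turn.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BS16}
C.~Bonet Rev\'es and T.~M-Seara,
\emph{Regularization of sliding global bifurcations derived from the local fold
singularity of Filippov systems},
Discrete Contin. Dyn. Syst. 36 (2016), 3545--3601; arXiv:1402.5237.

\bibitem{BS21}
C.~Bonet Rev\'es and T.~M-Seara,
\emph{Two regularizations of the grazing-sliding bifurcation giving non equivalent
dynamics}, arXiv:2111.09069 (2021).

\bibitem{BBCK}
M.~di Bernardo, C.~J.~Budd, A.~R.~Champneys and P.~Kowalczyk,
\emph{Piecewise-smooth Dynamical Systems: Theory and Applications}, Springer, 2008.

\bibitem{K20}
K.~U.~Kristiansen, \emph{The regularized visible fold revisited},
J. Nonlinear Sci. 30 (2020); arXiv:1908.06781.

\bibitem{K22}
K.~U.~Kristiansen,
\emph{Blowup analysis of a hysteresis model based upon singular perturbations},
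arXiv:2202.05027 (2022).

\bibitem{L}
N.~G.~Lloyd,
\emph{A note on the number of limit cycles in certain two-dimensional systems},
J. London Math. Soc. (2) 20 (1979), 277--286.

\bibitem{N}
A.~B.~Nordmark,
\emph{Non-periodic motion caused by grazing incidence in an impact oscillator},
J. Sound Vib. 145 (1991), 279--297.

\bibitem{NIST}
F.~W.~J.~Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions},
Cambridge University Press, 2010.

\bibitem{ST}
J.~Sotomayor and M.~A.~Teixeira,
\emph{Regularization of discontinuous vector fields},
International Conference on Differential Equations (Lisboa, 1995),
World Scientific, 1998, 207--223.

\end{thebibliography}

\end{document}
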